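# A short Fourier proof of the differentiability theorem for the local time of stable super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hong proved that the local time of one-dimensional $(1+\beta)$-stable super-Brownian motion has one-sided spatial derivatives everywhere, and they identified its corners with the jumps of the process. We give a short proof of their full theorem from the martingale problem. The tools are the $L^2$ isometry, Fourier inversion and an elementary smoothing inequality. The argument also shows that the local time is globally Lipschitz, and it extends to all times simultaneously.

## 1. Introduction

### Setting

Let $X$ be the càdlàg super-Brownian motion on $\mathbb R$ with branching mechanism $u^{1+\beta}$, $0<\beta<1$, started from a deterministic finite measure $X_0$. Write $\mu(\phi)=\int\phi\,d\mu$, let $\|\cdot\|$ be the supremum norm on $\mathbb R$, and put
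$$
Y_t=\int_0^tX_s\,ds,\qquad \Pi(dr)=\frac{\beta(1+\beta)}{\Gamma(1-\beta)}\,r^{-2-\beta}\,dr\quad(r>0).
$$
We use two standard facts.

**(M) The martingale problem** ([3, Section 6], [6, Lemma 1.6]). We have $\mathbb E X_s(1)=X_0(1)$. Every jump of $X$ has the form $\Delta X_s=r_s\delta_{z_s}$ with $r_s>0$. The point measure $N$ of the triples $(s,z_s,r_s)$ has compensator $ds\,X_s(dz)\,\Pi(dr)$. Let $\widetilde N$ be the compensated measure, and for bounded Borel $\phi$ let
$$
M_t(\phi)=\int_{(0,t]\times\mathbb R\times(0,\infty)}r\phi(z)\,\widetilde N(ds,dz,dr).
$$
Then
$$
X_t(\phi)=X_0(\phi)+\tfrac12Y_t(\phi'')+M_t(\phi),\qquad \phi\in C_b^2(\mathbb R).\tag{1}
$$
By linearity, $\phi$ may be complex-valued.

**(A) No atoms at a fixed time** ([7, Theorem 1.1(a)]). For each $t>0$, $X_t$ is almost surely atomless. For completeness, Section 4 derives this from (M).

Fix $t,\lambda>0$. The local time $L=L(t,\cdot)$ is the continuous density of $Y_t$; its existence is reproved below. With $\operatorname{sgn}0=0$, set
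$$
G^x(z)=\frac{e^{-\sqrt{2\lambda}|x-z|}}{\sqrt{2\lambda}},\qquad g^x(z)=-\operatorname{sgn}(x-z)\,e^{-\sqrt{2\lambda}|x-z|},
$$
$$
Z(x)=L(x)-X_0(G^x),\qquad H(x)=-X_t(g^x)+\lambda Y_t(g^x)+M_t(g^x),
$$
$$
R_t(y)=\sum_{0<s\le t}r_s\mathbf 1_{\{z_s=y\}}\in[0,\infty].
$$
The last sum runs over the jump times. We write $D_+$ and $D_-$ for right and left spatial derivatives.

**Theorem 1** (Chen and Hong [2]).

**(i)** *$H$ has a càdlàg modification $\mathcal H$, unique up to indistinguishability. Almost surely,*
$$\mathcal H(y)-\mathcal H(y-)=-2R_t(y)\quad\text{for all }y,$$
*and every open set $U$ with $Y_t(U)>0$ contains a point $y$ with $R_t(y)>0$. Any fixed modification of $H$ is almost surely discontinuous on every such $U$, and has infinite Hölder seminorm of every positive order there.*

**(ii)** *Almost surely, $Z$ is locally absolutely continuous, $Z'=\mathcal H$ Lebesgue-a.e., and $D_\pm Z$ exist everywhere, with*
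$$D_+Z(y)-D_-Z(y)=-2R_t(y)\quad\text{for all }y.$$
*Thus $Z$ fails to be differentiable exactly on $\{y:R_t(y)>0\}$. For each fixed $x$, $Z'(x)=H(x)$ almost surely.*

**(iii)** *Almost surely, $L$ is locally absolutely continuous and $D_\pm L$ exist everywhere, with*
$$D_+L(y)-D_-L(y)=-2\bigl(R_t(y)+X_0(\{y\})\bigr)\quad\text{for all }y.$$
*Thus $L$ fails to be differentiable exactly on $\{y:R_t(y)>0\}\cup\{y:X_0(\{y\})>0\}$. For each fixed $x$ with $X_0(\{x\})=0$, $L'(x)=H(x)+X_0(g^x)$ almost surely.*

**(iv)** *If $X_0(1)>0$, then almost surely neither $Z$ nor $L$ is differentiable on all of $\mathbb R$.*

### Previous work

Fleischmann [5] proved that the local time exists, and Mytnik and Perkins [7] proved its joint continuity in dimension one. Mytnik and Xiang [8] proved a Tanaka formula for it. Differentiability for binary branching is due to Sugitani [9]. Recent work of Hong, Yang and Zhang [10] treats a different question, the decay of the total local time at the edge of its support.

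The only proof of Theorem 1 that I know is that of [2]. Starting from the continuity theorem of [7] and the Tanaka formula, it has four parts.

1. A càdlàg version of $x\mapsto M_t(\mathbf 1_{(0,x]})$ is built using spatial grids, the Rademacher–Menshov inequality, a bound on the probability of two jumps in one cell, and two Borel–Cantelli arguments.
2. The rest of the kernel $g^x$ is handled by $L^q$ estimates for stable martingales and Kolmogorov's criterion.
3. $\mathcal H$ is identified as the derivative of $Z$ through $L^1$ difference quotients and an $L^1$ modulus of continuity.
4. Jumps are found in occupied sets by means of exponential supermartingales.

### What is new

The proof below needs none of these four arguments. It replaces the first two by one deterministic inequality, Lemma 3. The third becomes termwise integration of a uniformly convergent series, and the fourth becomes the divergence of $\int r\,\Pi(dr)$. The spatial continuity of $L$ and the Tanaka formula are obtained along the way. The complete proof is in Sections 2 and 3.

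Adding Doob's inequality gives the following strengthening, which is not in [2].

**Theorem 2.** *Almost surely, the following hold for all $t\ge0$ simultaneously. The measure $Y_t$ has a globally Lipschitz density $L(t,\cdot)$, whose one-sided derivatives exist everywhere and satisfy*
$$
D_+L(t,y)-D_-L(t,y)=2\bigl(X_t(\{y\})-X_0(\{y\})-R_t(y)\bigr),\qquad y\in\mathbb R.
$$
*For every open $U$ with $Y_t(U)>0$, we have $\sum_{y\in U}R_t(y)=\infty$.*

*Moreover, $\mathbb E\sup_{t\le T}\|D_+L(t,\cdot)\|<\infty$ for every finite $T$.*

Three ideas are borrowed. Grouping the jumps by dyadic size, as in the Lévy–Itô construction, is also the starting point of the appendix of [2]. Studying local times through the Fourier transform of the occupation measure goes back to Berman [1]. Lemma 3 is a variant of Esseen's smoothing inequality [4].

## 2. A smoothing inequality

For a finite signed measure $\mu$ on $\mathbb R$, put
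$$
u_\mu(x)=\mu(G^x),\qquad h_\mu(x)=\mu(g^x)-\mu(\{x\}),\qquad \hat\mu(\xi)=\int e^{-i\xi z}\mu(dz).
$$
Let $w(\xi)=\frac1{2\pi}(\lambda+\xi^2/2)^{-1}$, an integrable function. For $x<y$,
$$
u_\mu(x)=\int e^{i\xi x}\hat\mu(\xi)\,w(\xi)\,d\xi,\tag{2}
$$
$$
u_\mu(y)-u_\mu(x)=\int_x^yh_\mu,\qquad h_\mu(y)-h_\mu(x)=2\lambda\int_x^yu_\mu-2\mu((x,y]).\tag{3}
$$
For $\mu=\delta_z$ these identities are elementary calculus, and the general case follows by Fubini's theorem. In particular, $h_\mu$ is càdlàg and its jump at $y$ is $-2\mu(\{y\})$. Clearly $\|h_\mu\|\le|\mu|(\mathbb R)$.

**Lemma 3.** *If $\mu(dx)\ge-K\,dx$ for some $K\ge0$, then for every $\delta>0$,*
$$
\|h_\mu\|\le K\delta+\int\bigl(\lambda\delta+\min(|\xi|,2/\delta)\bigr)\,|\hat\mu(\xi)|\,w(\xi)\,d\xi .
$$

*Proof.* Let $K'=K+\lambda\|u_\mu\|$. By (3), the function $h_\mu(x)-2K'x$ is nonincreasing. Its value at $x$ therefore lies between its averages over $[x,x+\delta]$ and $[x-\delta,x]$. That is,
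$$
\frac{u_\mu(x+\delta)-u_\mu(x)}\delta-K'\delta\ \le\ h_\mu(x)\ \le\ \frac{u_\mu(x)-u_\mu(x-\delta)}\delta+K'\delta .
$$
Now bound $\|u_\mu\|$ and both difference quotients by (2), using $|e^{i\xi\delta}-1|/\delta\le\min(|\xi|,2/\delta)$. ∎

## 3. Proof of Theorem 1

Put $\gamma=(1-\beta)/2>0$. Constants $C$ depend only on $\beta,\lambda,t$ and $X_0(1)$.

### Step 1. Group the jumps by size

Let $B_0=(1,\infty)$ and $B_n=(2^{-n},2^{1-n}]$ for $n\ge1$. Define
$$
J_n=\sum_{s\le t:\ r_s\in B_n}r_s\delta_{z_s},\qquad b_n=\int_{B_n}r\,\Pi(dr)\le C2^{\beta n},\qquad \nu_n=J_n-b_nY_t .
$$
The sum defining $J_n$ is almost surely finite, since its expected number of terms is $tX_0(1)\Pi(B_n)$. So $\nu_n$ is a finite signed measure. For bounded Borel $\phi$, $\nu_n(\phi)$ is the part of the integral $M_t(\phi)$ over $r\in B_n$.

For $n\ge1$, the $L^2$ isometry for compensated integrals gives
$$
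\mathbb E|\nu_n(\phi)|^2=\mathbb E\,Y_t(|\phi|^2)\int_{B_n}r^2\,\Pi(dr)\le C2^{-2\gamma n}\|\phi\|^2 .
$$
For $n=0$, we have $\mathbb E|\nu_0(\phi)|\le2b_0\,tX_0(1)\|\phi\|$. Hence
$$
\mathbb E|\nu_n(\phi)|\le C2^{-\gamma n}\|\phi\|\quad(n\ge0);\qquad\text{in particular,}\quad \mathbb E|\hat\nu_n(\xi)|\le C2^{-\gamma n}.\tag{4}
$$
By the same isometry, the part of $M_t(\phi)$ over $r\le2^{-n}$ tends to $0$ in $L^2$. Thus, for each bounded Borel $\phi$, almost surely
$$
M_t(\phi)=\sum_{n\ge0}\nu_n(\phi),\tag{5}
$$
where the series converges absolutely by (4).

### Step 2. Expand the local time in a series

Put $\rho=\lambda Y_t-X_t$. Taking $\phi(z)=e^{-i\xi z}$ in (1) and (5) gives
$$
(\lambda+\xi^2/2)\,\hat Y_t(\xi)=\hat X_0(\xi)+\hat\rho(\xi)+\sum_{n\ge0}\hat\nu_n(\xi).\tag{6}
$$
This holds almost surely for each $\xi$. By Fubini's theorem, almost surely it holds for almost every $\xi$. By (4) and $\mathbb E|\rho|(\mathbb R)<\infty$,
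$$
\mathbb E\int\Bigl(|\hat X_0|+|\hat\rho|+\sum_n|\hat\nu_n|\Bigr)w\,d\xi<\infty .
$$
So $\mathbb E\int|\hat Y_t|\,d\xi<\infty$. By Fourier inversion, $Y_t$ almost surely has the continuous density $L(x)=\frac1{2\pi}\int e^{i\xi x}\hat Y_t(\xi)\,d\xi$, and $\mathbb E\|L\|<\infty$. The last display also lets us insert (6) and integrate term by term. By (2), almost surely
$$
L=u_{X_0}+Z,\qquad Z=u_\rho+\sum_{n\ge0}u_{\nu_n}\qquad\text{on all of }\mathbb R.\tag{7}
$$
In view of (5), this is the Tanaka formula.

### Step 3. Differentiate the series

All jumps of $X$ are positive, so $\nu_n(dx)\ge-b_n\|L\|\,dx$. Apply Lemma 3 pathwise with $K=b_n\|L\|$ and $\delta=2^{-n}$. Taking expectations and using (4), we get
$$
\begin{aligned}
\mathbb E\|h_{\nu_n}\|&\le2^{-n}b_n\,\mathbb E\|L\|+C2^{-\gamma n}\int\bigl(\lambda+\min(|\xi|,2^{n+1})\bigr)w(\xi)\,d\xi\\
&\le C(n+1)2^{-\gamma n}.
\end{aligned}\tag{8}
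$$
The last line uses $2^{-n}b_n\le C2^{-2\gamma n}$ and $w(\xi)\le C/(1+\xi^2)$.

These bounds are summable. Hence, almost surely, the series
$$
\mathcal H:=h_\rho+\sum_{n\ge0}h_{\nu_n}
$$
converges uniformly on $\mathbb R$. Set $\mathcal H=0$ on the exceptional null set.

By uniform convergence, $\mathcal H$ is bounded and càdlàg, and its integrals and jumps can be computed term by term. The measures $X_t$ and $Y_t$ are atomless, by (A) and Step 2, so $\rho(\{y\})=0$ and $\nu_n(\{y\})=J_n(\{y\})$ for all $y$. Thus (3) and (7) give, almost surely for all $x<y$,
$$
Z(y)-Z(x)=\int_x^y\mathcal H,\qquad \mathcal H(y)-\mathcal H(y-)=-2\sum_nJ_n(\{y\})=-2R_t(y).\tag{9}
$$
In particular, $R_t(y)$ is finite for all $y$.

### Step 4. Read off the assertions

*A fixed point.* Fix $x$. Since $\mathbb EJ_n(\{x\})=b_n\mathbb EY_t(\{x\})=0$, almost surely $R_t(x)=0$ and $h_{\nu_n}(x)=\nu_n(g^x)$ for all $n$. By (5),
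$$
\mathcal H(x)=\rho(g^x)+M_t(g^x)=H(x)\quad\text{almost surely.}
$$
So $\mathcal H$ is a modification of $H$, and by (9) it is almost surely continuous at $x$.

*Derivatives.* A primitive of a bounded càdlàg function $f$ is Lipschitz. It has right derivative $f(y)$ and left derivative $f(y-)$ at every $y$, and these agree outside a countable set. By (9), this applies to $Z$ with $f=\mathcal H$. By (3) and (7), it applies to $L$ with $f=\mathcal H+h_{X_0}$, whose jump at $y$ is $-2(R_t(y)+X_0(\{y\}))$. Also, $h_{X_0}(x)=X_0(g^x)$ when $X_0(\{x\})=0$. Together with the previous paragraph, this proves (ii) and (iii).

*Occupied sets.* By (5), almost surely the series $\sum_n\bigl(J_n(I)-b_nY_t(I)\bigr)$ converges for every open interval $I$ with rational endpoints. But $\sum_nb_n=\int_0^\infty r\,\Pi(dr)=\infty$. Therefore
$$
Y_t(I)>0\quad\Longrightarrow\quad\sum_{y\in I}R_t(y)=\sum_nJ_n(I)=\infty.\tag{10}
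$$
Every open $U$ with $Y_t(U)>0$ contains such an interval of positive $Y_t$-measure, and hence a point $y$ with $R_t(y)>0$.

*Other modifications.* Any modification $\widetilde H$ of $H$ almost surely agrees with $\mathcal H$ on $\mathbb Q$. This gives uniqueness of the càdlàg modification. For $U$ and $y$ as above, take rationals $p_k<y<q_k$ in $U$ tending to $y$. Then
$$
\widetilde H(q_k)-\widetilde H(p_k)\to-2R_t(y)\ne0,\qquad q_k-p_k\to0 .
$$
So $\widetilde H$ is discontinuous at $y$, and its Hölder seminorm on $U$ of every positive order is infinite. This completes (i).

Finally, if $X_0(1)>0$, then $Y_t(\mathbb R)>0$ by right-continuity of $s\mapsto X_s(1)$. Taking $U=\mathbb R$ in (i) and using (ii) and (iii) gives (iv). ∎

## 4. Complements

### Proof of Theorem 2

Fix $T<\infty$, let constants depend on $T$, and write $\nu_n^t$ to show the dependence on $t$. By right-continuity, the suprema below can be taken over countable sets. Doob's $L^2$ inequality for $n\ge1$, and monotonicity in $t$ of $J_0$ and $Y_t$ for $n=0$, strengthen (4) to
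$$
\mathbb E\sup_{t\le T}|\nu_n^t(\phi)|\le C2^{-\gamma n}\|\phi\|.\tag{11}
$$
For each $\phi$, the series (5) therefore converges uniformly on $[0,T]$ almost surely. By right-continuity, (1) and (5) hold for all $t\le T$ at once. Taking $\phi=1$ shows that $\mathbb E\sup_{t\le T}X_t(1)<\infty$. Taking $\phi=\mathbf 1_I$ in (5) gives (10) for all $t\le T$.

By Fubini's theorem, almost surely (6) holds for almost every $\xi$ and all $t\le T$. By (11), $\sum_n\int\sup_{t\le T}|\hat\nu_n^t|\,w\,d\xi$ is almost surely finite. So the inversion in Step 2 yields (7) for all $t\le T$ at once.

Since $Y_t\le Y_T$, Lemma 3 applies to every $\nu_n^t$, $t\le T$, with $K=b_n\|L(T,\cdot)\|$. Using (11) in place of (4), estimate (8) becomes
$$
\mathbb E\sup_{t\le T}\|h_{\nu_n^t}\|\le C(n+1)2^{-\gamma n}.
$$
Hence, almost surely for all $t\le T$, $L(t,\cdot)$ is a primitive of the bounded càdlàg function
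$$
f_t=h_{X_0-X_t+\lambda Y_t}+\sum_{n\ge0}h_{\nu_n^t},
$$
and $\mathbb E\sup_{t\le T}\|f_t\|<\infty$. As $Y_t$ is atomless, the jump of $f_t$ at $y$ is $2\bigl(X_t(\{y\})-X_0(\{y\})-R_t(y)\bigr)$. Letting $T$ run through the integers completes the proof. ∎

The term $X_t(\{y\})$ cannot be dropped in Theorem 2, because $X_t$ has an atom at each jump time.

### Fact (A) follows from (M)

With $e_\xi(z)=e^{-i\xi z}$, equation (1) is a linear equation for $s\mapsto\hat X_s(\xi)$. Its solution is
$$
\hat X_t(\xi)=e^{-t\xi^2/2}\hat X_0(\xi)+\int_0^te^{-(t-s)\xi^2/2}\,dM_s(e_\xi).
$$
As in Step 1, the part of the integral over $r>1$ has $L^1$ norm at most $C\xi^{-2}$, and the part over $r\le1$ has $L^2$ norm at most $C|\xi|^{-1}$. So, for $t>0$, the bounded function $\xi\mapsto\mathbb E|\hat X_t(\xi)|$ tends to $0$ at infinity. For every $y$,
$$
X_t(\{y\})=\lim_{k\to\infty}\frac1{2k}\int_{-k}^ke^{i\xi y}\hat X_t(\xi)\,d\xi\le\liminf_{k\to\infty}\frac1{2k}\int_{-k}^k|\hat X_t(\xi)|\,d\xi .
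$$
The right side does not depend on $y$, and has expectation $0$ by Fatou's lemma. ∎

## References

1. S. M. Berman, Local times and sample function properties of stationary Gaussian processes, *Trans. Amer. Math. Soc.* **137** (1969), 277–299.
2. Z. Chen and J. Hong, On the differentiability of local times of $(1+\beta)$-stable super-Brownian motion, arXiv:2509.22036.
3. D. A. Dawson, Measure-valued Markov processes, in *École d'Été de Probabilités de Saint-Flour XXI–1991*, Lecture Notes in Math. 1541, Springer, 1993, 1–260.
4. C.-G. Esseen, Fourier analysis of distribution functions. A mathematical study of the Laplace–Gaussian law, *Acta Math.* **77** (1945), 1–125.
5. K. Fleischmann, Critical behavior of some measure-valued processes, *Math. Nachr.* **135** (1988), 131–147.
6. K. Fleischmann, L. Mytnik and V. Wachtel, Optimal local Hölder index for density states of superprocesses with $(1+\beta)$-branching mechanism, *Ann. Probab.* **38** (2010), 1180–1220.
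7. L. Mytnik and E. Perkins, Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion, *Ann. Probab.* **31** (2003), 1413–1440.
8. L. Mytnik and K. Xiang, Tanaka formulae for $(\alpha,d,\beta)$-superprocesses, *J. Theoret. Probab.* **17** (2004), 483–502.
9. S. Sugitani, Some properties for the measure-valued branching diffusion processes, *J. Math. Soc. Japan* **41** (1989), 437–462.
10. J. Hong, D. Yang and J. Zhang, Boundary behavior and optimal pointwise Hölder exponent of the total local time of $(1+\beta)$-stable super-Brownian motion, arXiv:2609.00690.
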